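\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Collapse threshold and shape of two-dimensional bright solitons in condensates with tilted dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of atoms that a two-dimensional bright soliton can hold is determined for a dipolar Bose-Einstein condensate with tilted dipoles. The results are proved for the three-dimensional Gross-Pitaevskii equation, without an ansatz or a dimensional reduction. Stable solitons exist for every atom number between the Townes number $N_T$ and the largest number $N_c$ reached by the ground-state family. We show that $N_c/N_T$ is of order $\sqrt{\ln(1/\lambda)/\lambda}$, where $\lambda=(1-a/a_{dd})/3$, uniformly in the tilting angle throughout the phonon-unstable region with $a\ge0$. For nearly in-plane dipoles we obtain the exact asymptotic prefactor. Well inside this window the soliton is a needle whose line density is a single arch of a squared elliptic function. At large atom number $N$, the stable range of scattering lengths shrinks as $N^{-2/3}(\ln N)^{1/3}$ for in-plane dipoles, but as $1/N$ for a fixed small tilt out of the plane.
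\end{abstract}

\maketitle

\section{Introduction}

A local cubic attraction cannot hold a stable soliton in two dimensions (2D), since the Townes profile spreads or collapses under small perturbations. The dipole-dipole interaction (DDI) removes this obstacle in a Bose-Einstein condensate (BEC). Pedri and Santos predicted stable isotropic solitons for an inverted DDI \cite{ps}. Tikhonenkov, Malomed and Vardi predicted anisotropic ones for ordinary dipoles lying in the plane \cite{tmv}.

Raghunandan \emph{et al.} added the tilting angle as a control parameter \cite{tilt}. Using a Gaussian ansatz and 2D simulations, they found a stable region bounded by expansion on one side and collapse on the other. Chen \emph{et al.} then located a critical tilt near the magic angle, numerically and variationally \cite{chen}. For in-plane dipoles, stability boundaries have been computed from the three-dimensional (3D) equation \cite{emw,ya}. Schubert \emph{et al.} recently studied the minimal atom number, the aspect ratio and the transition to droplets \cite{schubert}.

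Rigorous work has addressed other settings. These include the reduced 2D equation with an in-plane trap \cite{bbc,er}, fully trapped dipolar gases \cite{bj}, and partial confinement with contact forces \cite{bbjv,zhong}. To our knowledge, no law has been established for the collapse boundary of the dipolar soliton, or for its shape at large anisotropy.

Here we derive both from the 3D equation. The collapse boundary is obtained up to numerical factors at all tilts, and with its exact asymptotic constant near in-plane polarization. The main step is a lower bound on the action of an arbitrary wave function, so that bent, split or modulated clouds are all accounted for.

Section \ref{model} sets up the model, and Sec.~\ref{pi} introduces the ground states and the Townes number. Section \ref{region} states the main theorem and proves the stability and the upper bound. Section \ref{needle} describes the needle solitons and completes the proof. Conclusions are drawn in Sec.~\ref{con}, and the longer estimates are given in the appendices.

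\section{Model}
\label{model}

We take $N$ atoms with scattering length $a\ge0$ and dipolar length $a_{dd}>0$, polarized along ${\bf e}=(\sin\alpha,0,\cos\alpha)$ with $0\le\alpha\le\pi/2$. A harmonic trap of frequency $\omega_z$ acts along $z$ only. Lengths are measured in units of the oscillator length $l_z$, and energies in units of $\hbar\omega_z$. The Gross-Pitaevskii equation (GPE) is
\begin{equation}
i\partial_t\Psi=H\Psi+(U*|\Psi|^2)\Psi,\qquad H=-\tfrac12\nabla^2+\tfrac12(z^2-1),
\label{gpe}
\end{equation}
where the contact and dipolar interactions together have the Fourier transform
\begin{equation}
\hat U({\bf k})=12\pi a_{dd}\left[\frac{({\bf k}\cdot{\bf e})^2}{k^2}-\lambda\right],\qquad \lambda=\frac13\left(1-\frac{a}{a_{dd}}\right).
\end{equation}

The energy space $\Sigma$ consists of the functions with $\Psi,\nabla\Psi,z\Psi\in L^2$. Since $\hat U$ is bounded, the usual Strichartz argument \cite{cms} makes Eq.~\eqref{gpe} locally well posed in $\Sigma$. Norm and energy are conserved, and a solution continues as long as it stays bounded in $\Sigma$. A set of states is \emph{orbitally stable} if solutions that start sufficiently close to it in $\Sigma$ are global and stay as close to it as we wish.

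We write $n=|\Psi|^2$ and $\phi_0=\pi^{-1/4}e^{-z^2/2}$. The symbol $\|\cdot\|$ is the $L^2$ norm, and $\int_{\bf k}=\int d^jk/(2\pi)^j$ in $j$ dimensions. Unless stated otherwise, $c$ and $C$ are positive numerical constants that may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $f\simeq g$ for $f/g\to1$.

\section{Phonon instability and the Townes number}
\label{pi}

A uniform layer is phonon unstable when \cite{tilt}
\begin{equation}
\delta\equiv\lambda-\cos^2\alpha>0,\qquad\text{that is,}\qquad a<a_{PI}\equiv a_{dd}(1-3\cos^2\alpha).
\end{equation}
We work in this region throughout, so $\cos^2\alpha<\lambda\le1/3$. Rescale $\Psi$ so that its norm is
\begin{equation}
M=\|\Psi\|^2=4\pi N(a_{PI}-a)/l_z .
\end{equation}
The energy is then $E=T-P/2$, where $T=\langle\Psi,H\Psi\rangle\ge0$ and $P=\int_{\bf k}K|\hat n|^2$, with
\begin{equation}
K=\frac{1}{\delta}\left[\lambda-\frac{({\bf k}\cdot{\bf e})^2}{k^2}\right]
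=1+\kappa\frac{k_y^2}{k^2}-B^2\frac{k_x^2}{k^2}-\frac{\sin2\alpha}{\delta}\,\frac{k_xk_z}{k^2}.
\label{kernel}
\end{equation}
Here $\kappa=\cos^2\alpha/\delta$ and $B^2=|\cos2\alpha|/\delta$. The condition $\cos^2\alpha<1/3$ gives
\begin{equation}
\frac1{3\lambda}\le\frac{B^2}{1+\kappa}\le\frac1\lambda,\qquad \frac{\sin^22\alpha}{\delta^2}\le8\kappa B^2 .
\label{param}
\end{equation}

The energy is unbounded below at fixed $M$, so we select solitons by their action $S=E+\omega M$, where $-\omega<0$ is the chemical potential. As in Refs.~\cite{weinstein,as}, let
\begin{equation}
d(\omega)=\inf_{P>0}\frac{(T+\omega M)^2}{2P}.
\label{ddef}
\end{equation}
A \emph{ground state} is a minimizer whose amplitude is fixed by $T+\omega M=P=2d$. These are the nonzero stationary solutions of least action. We define $M_c$ as the supremum of their norms over all $\omega>0$, and $N_c$ as the corresponding atom number.

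Ground states exist for every $\omega>0$, by a standard argument \cite{bl}. Put $Q=T+\omega M$. Sobolev's inequality gives $d>0$. Take any sequence $\Psi_j$ with $Q,P\to2d$. Its $L^4$ norm is bounded below, so by Sobolev's inequality on unit cubes, some cube carries a nonvanishing norm. The trap keeps this cube at bounded $z$. After in-plane translations, a subsequence therefore converges weakly to some $\Psi\neq0$.

The remainder $r_j=\Psi_j-\Psi$ obeys $\Psi r_j\to0$ and $|r_j|^2\rightharpoonup0$ in $L^2$. Hence $P$ and $Q$ both split into the contributions of $\Psi$ and $r_j$. Applying $2dP\le Q^2$ to each part gives
\[
(2d)^2\le Q[\Psi]^2+(2d-Q[\Psi])^2 .
\]
Since $0<Q[\Psi]\le2d$, this forces $Q[\Psi]=2d$. The subsequence thus converges in $\Sigma$ to a ground state.

A ground state of norm $M$ is also a trial function at $(1+\epsilon)\omega$, for any $\epsilon>-1$. Together with $\omega M\le2d$, this gives
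\begin{equation}
d\big((1+\epsilon)\omega\big)\le\frac{(2d+\epsilon\omega M)^2}{4d}\le(1+\epsilon^2)\,d(\omega)+\epsilon\omega M .
\label{slope}
\end{equation}
So $d$ is strictly increasing, and $d'=M$ wherever the derivative exists. Moreover $\sqrt d$ is concave, being an infimum of affine functions, so $d$ is locally Lipschitz.

The sharp planar inequality $\|\psi\|_4^4\le\rho_T^{-1}\|\psi\|^2\|\nabla\psi\|^2$ has $\rho_T=5.850\ldots$, with equality for the Townes profile \cite{weinstein}. In App.~\ref{apptilt} we deduce from it that
\begin{equation}
\lim_{\omega\to0}\frac{d(\omega)}{\omega}=M_T\equiv\sqrt{2\pi}\,\rho_T .
\label{townes}
\end{equation}
The corresponding atom number is $N_T\approx1.167\,l_z/(a_{PI}-a)$. Since $d(\omega)=\int_0^\omega d'$, we always have $M_c\ge M_T$.

\section{Stability region of solitons with tilted dipoles}
\label{region}

Our main result concerns the size of the interval between $N_T$ and $N_c$.

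\begin{theorem}
Let $0\le a<a_{PI}$, and put $\Gamma=\sqrt{\ln(1/\lambda)/\lambda}$.

(i) For every $N_T<N<N_c$ there is a nonempty orbitally stable set of ground states with $N$ atoms.

(ii) There are constants $c$ and $C$, independent of $a$, $a_{dd}$, $\alpha$ and $\omega_z$, such that
\begin{equation}
c\,\Gamma\le N_c/N_T\le C\,\Gamma .
\label{law}
\end{equation}

(iii) For $N>C\,\Gamma N_T$, the energy at fixed $N$ has no minimizer in any region $T<T_0$.

(iv) If $\lambda\to0$ and $\cos^2\alpha/\lambda\to0$, then $N_c/N_T\simeq C_*\Gamma$. The constant is given by Eq.~\eqref{cstar} and satisfies $0.60<C_*<0.80$.
\end{theorem}

This section proves (i), (iii) and the upper bound in (ii). The rest is proved in Sec.~\ref{threshold}.

\subsection{Gaussian bound}
\label{gauss}

Put $\ell=\omega^{-1/2}$. Consider a Gaussian of unit norm with widths $\Lambda\ell$, $\ell$ and $\min(\ell,1)$ along $x$, $y$ and $z$, where $\Lambda\ge1$. It has $T\asymp\ell^{-2}$, and the last term of Eq.~\eqref{kernel} vanishes by symmetry. The other three terms obey
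\[
\|n\|^2\asymp\frac{\max(\ell,1)}{\Lambda\ell^3},\qquad
\int_{\bf k}\frac{k_y^2}{k^2}|\hat n|^2\ge\frac{c}{\Lambda\ell^3},\qquad
\int_{\bf k}\frac{k_x^2}{k^2}|\hat n|^2\le\frac{C\ln(3\Lambda)}{\Lambda^3\ell^3}.
\]
For the second estimate, keep only the region $\Lambda|k_x|,|k_z|\le1/\ell\le|k_y|\le2/\ell$. For the third, bound the Gaussian in $k_z$ by one and integrate over $k_z$ first.

Let $\sigma=\kappa+\max(\ell,1)$. These estimates show that
\begin{equation}
P\ge\frac{c\,\sigma}{\Lambda\ell^3}\qquad\text{whenever}\qquad \frac{\Lambda^2}{\ln(3\Lambda)}\ge\frac{CB^2}{\sigma}.
\label{gaussP}
\end{equation}
Every ground state therefore has $M\le2d/\omega\le C\Lambda\ell/\sigma$. By Eq.~\eqref{param}, the choice $\Lambda=C\Gamma$ is allowed for all $\omega$. So is $\Lambda=C(1+A^2)$, where $A=B\omega^{1/4}$. Hence
\begin{equation}
M\le C\,\Gamma\min(1,\omega^{-1/2}),\qquad M\le C(1+A^2).
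\label{rough}
\end{equation}
The first inequality gives the upper bound in (ii).

To prove (iii), suppose that $\Psi$ minimizes $E$ at fixed $M$ in $T<T_0$. Apply the compression $\Psi\to s^{1/2}\Psi(x,sy,z)$ with $s>1$. The new $T$ is at most $s^2T$, and by the first form of Eq.~\eqref{kernel} the new $P$ is at least $sP$. Letting $s\to1$, minimality requires $P\le4T$.

Now take the Gaussian with $\Lambda=C\Gamma$ and norm $M$, and adjust $\ell$ so that it has the same $T$. By Eq.~\eqref{gaussP} it has $P\ge cMT/\Gamma$. This exceeds $4T$ when $M/\Gamma$ is large enough, so the Gaussian has lower energy than $\Psi$. The contradiction proves (iii).

\subsection{Stability analysis}
\label{stab}

We adapt the arguments of Refs.~\cite{cl,shatah}. That the norms of least-action states fill an interval was shown for local equations in Ref.~\cite{ddgs}.

Fix $M_0\in(M_T,M_c)$, and choose $\omega_2$ at which some ground state has norm above $M_0$. Consider $\mathcal E(\omega)=d(\omega)-M_0\omega$ on $[0,\omega_2]$, with $\mathcal E(0)=0$. By Eq.~\eqref{townes} it is negative near $0$. By Eq.~\eqref{slope} it lies below $\mathcal E(\omega_2)$ just to the left of $\omega_2$. Its minimum $\mathcal E_*$ is thus attained only at interior points.

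At such a point, Eq.~\eqref{slope} with both signs of $\epsilon$ shows that every ground state has $M=M_0$, and hence $E=\mathcal E_*$. Let $\mathcal K$ be the set of all these ground states.

For any state with $0\le P\le2d(\omega_2)$, define $\omega$ by $P=2d(\omega)$. Equation \eqref{ddef} gives $T+\omega M\ge2d(\omega)$, so
\begin{equation}
E\ge\mathcal E(\omega)-\omega_2|M-M_0| .
\label{well}
\end{equation}
Take initial data approaching $\mathcal K$, so that $M\to M_0$ and $E\to\mathcal E_*$. By Eq.~\eqref{well} and the conservation laws, $P$ can reach neither $0$ nor $2d(\omega_2)$. Then $T=E+P/2$ stays bounded, and the solutions are global.

Evaluate these solutions at arbitrary times. Along a subsequence, $\omega$ tends to a minimizer $\bar\omega$ of $\mathcal E$, and both $P$ and $T+\bar\omega M$ tend to $2d(\bar\omega)$. By the compactness shown in Sec.~\ref{pi}, the distance to $\mathcal K$ tends to zero. This proves (i).

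\section{Needle solitons}
\label{needle}

When $B$ is large, density variations along $x$ are costly and the soliton becomes long. Its cross section then adjusts to the local line density, as in the reduction of Ref.~\cite{spr}. The DDI supplies a logarithmic stiffness along the axis, familiar from the quasi-1D kernel \cite{go}. We show that this description becomes exact.

\subsection{Cross section}

For a function $\phi(y,z)$, let $T_\perp[\phi]=\frac12\int[|\nabla\phi|^2+(z^2-1)|\phi|^2]$. The binding energy per atom of a section with line density $\rho$ is
\begin{equation}
b(\rho)=\sup_{\|\phi\|=1}\left\{\frac\rho2\|\phi\|_4^4-T_\perp[\phi]\right\}
=\sup_{\|\phi\|=1}\left\{\frac{\rho^2\|\phi\|_4^8}{8\|\partial_y\phi\|^2}-\frac{\|\partial_z\phi\|^2+\|z\phi\|^2-1}{2}\right\}.
\label{bdef}
\end{equation}
The second form follows by optimizing over dilations in $y$. Thus $b$ is convex both in $\rho$ and in $\rho^2$, and $b(0)=0$. It obeys
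\begin{equation}
b_0\big(\rho/\sqrt{12\pi}\big)\le b(\rho)\le b_0(\rho/\rho_T),\qquad b_0(u)=\tfrac12\big(1-\sqrt{1-u^2}\big),
\label{bbounds}
\end{equation}
for $\rho\le\rho_T$. The lower bound comes from a sech in $y$ times a Gaussian in $z$. The upper bound comes from the rescaled Townes inequality $\|\phi\|_4^4\le2\rho_T^{-1}\|\partial_y\phi\|\|\partial_z\phi\|$.

Narrow Townes profiles show that $b(\rho_T)=1/2$, and that $b=\infty$ for $\rho>\rho_T$. On $[0,\rho_T]$, $b$ is continuous and strictly increasing. For $\rho\to0$ we have $b\simeq\rho^2/48\pi$ (App.~\ref{apptilt}).

Let $\rho_\omega$ be the largest $\rho$ with $b(\rho)\le\omega$, and define
\begin{equation}
D(\omega)=2\int_0^{\rho_\omega}\!\sqrt{2\rho(\omega-b)}\,d\rho,\qquad
m(\omega)=D'(\omega)=\int_0^{\rho_\omega}\!\sqrt{\frac{2\rho}{\omega-b}}\,d\rho .
\label{Dm}
\end{equation}
Convexity in $\rho^2$ gives $\omega-b(v\rho_\omega)\ge\omega(1-v^2)$ for $0\le v\le1$. By dominated convergence $m$ is continuous, and
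\begin{equation}
m(\omega)\le I\sqrt{2\rho_\omega^3/\omega},\qquad m(\omega)\simeq m_0\,\omega^{1/4}\quad(\omega\to0).
\label{mbound}
\end{equation}
Here $I=\int_0^1\sqrt{v/(1-v^2)}\,dv=1.198\ldots$ and $m_0=\sqrt2\,(48\pi)^{3/4}I\approx72.9$.

Since $m$ vanishes at both ends of its range, it has a maximum $m_*$. Equations \eqref{bbounds} and \eqref{mbound}, together with $u^3/b_0(u)\le3\sqrt3/2$, give
\begin{equation}
31.4<\frac{\pi}{\sqrt2}\,\rho_T^{3/2}\le2D(\tfrac12)\le m_*\le(36\pi)^{3/4}I<41.56 .
\label{mstar}
\end{equation}

\subsection{Profile and anisotropy}

Define an even profile $\varrho_\omega(X)$ by
\[
|X|=\int_{\varrho_\omega(X)}^{\rho_\omega}\frac{d\rho}{\sqrt{2\rho(\omega-b)}},
\]
and set it to zero beyond the point where it vanishes. Then $\int\varrho_\omega\,dX=m$ and $\int\varrho_\omega'^2\,dX=D$.

\begin{theorem}
Consider any sequence of parameters along which
\begin{equation}
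\omega\ \text{is bounded},\qquad A=B\omega^{1/4}\to\infty,\qquad \kappa\sqrt\omega\to0,
\label{regime}
\end{equation}
and put $L=B\sqrt{\ln A/2\pi}$. Then $d(\omega)\simeq LD(\omega)$, and every ground state has $M\simeq Lm(\omega)$. After a translation, its line density $\rho(x)=\int n\,dy\,dz$ obeys
\[
\int|\rho(x)-\varrho_\omega(x/L)|\,dx=o(M).
\]
All but a vanishing fraction of the atoms lie within a distance $A^{o(1)}\omega^{-1/2}$ of one line parallel to the $x$ axis.
\end{theorem}

The proof is given in Apps.~\ref{appup}--\ref{appprofile}. Note that $\kappa$ itself may be arbitrarily large.

Theorem 2 describes stable solitons in the whole range $N_T\ll N\ll\Gamma N_T$. To see this, choose $\omega_2$ in Sec.~\ref{stab} so that $A_2=B\omega_2^{1/4}$ solves $m_0A_2\sqrt{\ln A_2/2\pi}=2M_0$. Then $A_2\to\infty$, and by Eq.~\eqref{param}, $(1+\kappa)\sqrt{\omega_2}\le3\lambda A_2^2\to0$. The ground states at $\omega_2$ therefore have norm $\simeq2M_0$, as required. The stable states have $\omega<\omega_2$, and $A\to\infty$ by Eq.~\eqref{rough}.

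These solitons thus satisfy Eq.~\eqref{regime} with $\omega\to0$. Inserting $b\simeq\rho^2/48\pi$ gives closed forms for their chemical potential and limiting line density:
\begin{equation}
\omega\simeq\left(\frac{2\pi M^2}{m_0^2B^2\ln M}\right)^2,\qquad
\rho(x)=\sqrt{48\pi\omega}\;{\rm cn}^2\!\left(\frac{x}{x_0}\,\Big|\,\frac12\right),\qquad
x_0=\left(\frac{48\pi}{\omega}\right)^{1/4}L .
\label{cn}
\end{equation}
Here ${\rm cn}$ is the Jacobi function of parameter $1/2$. Only its central arch, $|x|\le1.854\,x_0$, is kept, and the profile holds in the sense of Theorem 2.

The length of the needle is of order $M/\sqrt\omega$. Its width in $y$, defined by the narrowest strip holding half of the atoms, is at most $M^{o(1)}/\sqrt\omega$. It is at least $c/\sqrt\omega$, because $\int n\,dx\,dz\le\sqrt{2MT}$ and $T\le2d\le C\omega M$. The ratio of length to width is therefore $(N/N_T)^{1-o(1)}$.

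\subsection{Collapse threshold}
\label{threshold}

We now complete the proof of Theorem 1. Theorem 2 holds along every sequence obeying Eq.~\eqref{regime}. Hence there are numerical constants $\epsilon_0\le1$ and $A_0$ such that $M\ge cA\sqrt{\ln A}$ whenever $\omega\le1$, $\kappa\sqrt\omega\le\epsilon_0$ and $A\ge A_0$.

For an arbitrary tilt, choose $\sqrt\omega=\epsilon_0/(1+\kappa)$. Equation \eqref{param} gives $A^2\ge\epsilon_0/3\lambda$, so $M_c\ge c\Gamma$ for all sufficiently small $\lambda$. For the remaining values of $\lambda$, $\Gamma$ is bounded and $M_c\ge M_T$ suffices. This proves (ii).

In the limit (iv) we have $\kappa\to0$ and $B^2\simeq1/\lambda$. At fixed $\omega$, $L\simeq\Gamma/\sqrt{4\pi}$. Choosing $\omega$ at the maximum of $m$ gives $M_c\ge[m_*-o(1)]\,\Gamma/\sqrt{4\pi}$.

Conversely, take any sequence of ground states and pass to a subsequence. If $\omega\to\infty$ or $A$ stays bounded, Eq.~\eqref{rough} gives $M=o(\Gamma)$. Otherwise Theorem 2 gives $M\le[m_*+o(1)]\,\Gamma/\sqrt{4\pi}$. Hence
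\begin{equation}
C_*=\frac{m_*}{\sqrt{4\pi}\,M_T}=\frac{1}{\sqrt8\,\pi\rho_T}\max_{\omega>0}\int_0^{\rho_\omega}\sqrt{\frac{2\rho}{\omega-b(\rho)}}\,d\rho ,
\label{cstar}
\end{equation}
and Eq.~\eqref{mstar} gives $0.60<C_*<0.80$. This proves (iv).

The maximum in Eq.~\eqref{cstar} is a 3D effect. If the axial profile is frozen to $\phi_0$, then $b=\rho^2/48\pi$ for all $\rho$, and $m$ grows without bound.

\subsection{Consequences for experiments}

For in-plane dipoles and $a\to a_{dd}$, Theorem 1(iv) reads
\begin{equation}
N_c\simeq\frac{m_*}{24\pi^{3/2}}\,\frac{l_z}{a_{dd}}\,\frac{\sqrt{\ln(1/\lambda)}}{\lambda^{3/2}},
\end{equation}
with a prefactor between $0.23$ and $0.32$. A tilt out of the plane imposes $\lambda>\cos^2\alpha$. Since $\Gamma$ decreases with $\lambda$, Eq.~\eqref{law} gives
\begin{equation}
\sup_{0\le a<a_{PI}}\frac{N_c}{N_T}\asymp\frac{\sqrt{\ln(1/\cos\alpha)}}{\cos\alpha}.
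\end{equation}
No choice of trap frequency or scattering length can enlarge this ratio further.

The diagrams of Ref.~\cite{tilt} are drawn in the $(\alpha,a)$ plane at fixed $N$. Put $\mathcal N=12\pi Na_{dd}/l_z$, which ranges from about $700$ to $10^4$ for the Cr, Er and Dy examples given there. Then $M=\mathcal N\delta$ and $\lambda=\cos^2\alpha+\delta$. For large $\mathcal N$, solving $M\asymp\Gamma$ places the collapse boundary at
\begin{equation}
a_{PI}-a\asymp\frac{l_z}{N}\,\min\left\{\frac{\sqrt{\ln(1/\cos\alpha)}}{\cos\alpha},\ (\mathcal N\ln\mathcal N)^{1/3}\right\}.
\label{window}
\end{equation}
Stable solitons exist when $a_{PI}-a$ lies between the Townes value, about $1.167\,l_z/N$, and $c$ times the right-hand side. No ground state exists beyond $C$ times the right-hand side. The window therefore keeps the order of its in-plane width only while $\cos\alpha$ is at most of order $\mathcal N^{-1/3}(\ln\mathcal N)^{1/6}$.

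\section{Conclusions}
\label{con}

We have proved a single law, Eq.~\eqref{law}, for the collapse threshold of 2D dipolar solitons at every tilt in the phonon-unstable region with $a\ge0$. We found its exact constant near in-plane polarization. We also obtained the chemical potential and the compact, non-Gaussian profile of the stable solitons well inside the window.

Some questions remain open. We have not found the exact constant when $\cos^2\alpha$ is comparable to $\lambda$, and Eq.~\eqref{law} guarantees $N_c>N_T$ only for small $\lambda$. Stability is proved for a set of ground states, without a uniqueness statement. The nonexistence results cover ground states and minimizers in regions $T<T_0$, and do not exclude metastable states of other kinds. The inverted DDI and beyond-mean-field corrections have not been treated.

\appendix

\section{Tilt terms and the Townes limit}
\label{apptilt}

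Introduce the field ${\bf J}=\nabla\Delta^{-1}\partial_xn$. It satisfies $\nabla\cdot{\bf J}=\partial_xn$ and $\|{\bf J}\|^2=\int_{\bf k}k_x^2|\hat n|^2/k^2$.

The last term of Eq.~\eqref{kernel} is odd in $k_z$. It couples only the part of $n$ that is even in $z$ to the odd part $n_o$. By Eq.~\eqref{param}, its contribution to $P$ is at most $2\sqrt{8\kappa}\,B\|{\bf J}\|\|n_o\|$. For any $0<\theta<1$, it follows that
\begin{equation}
P\le\|\Psi\|_4^4+\frac{8\kappa}{1-\theta}\int Z[\Psi(x,\cdot)]\,dx-\theta B^2\|{\bf J}\|^2 .
\label{Pupper}
\end{equation}
For a section $\phi(y,z)$ with density $\nu=|\phi|^2$, we have defined
\[
Z[\phi]=\int_{\bf k}\frac{k_y^2}{k_y^2+k_z^2}|\hat\nu|^2+\|\nu_o\|^2 .
\]

We claim that
\begin{equation}
Z[\phi]\le C\|\phi\|^2\,T_\perp[\phi].
\label{Zbound}
\end{equation}
Write $\phi=\psi(y)\phi_0(z)+\phi_1$, with $\phi_1$ orthogonal to $\phi_0$ at each $y$. The oscillator gap gives $\|\psi'\|^2+\|\phi_1\|_{H^1}^2\le CT_\perp$. Therefore
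\[
\|\phi_1\|_4^4\le C\|\phi\|^2T_\perp,\qquad
\|\psi\phi_0\phi_1\|^2\le\|\psi\|^2\sup_y\int|\phi_1|^2dz\le C\|\phi\|^2T_\perp .
\]
So $\nu$ differs from $|\psi|^2\phi_0^2$ by a function of squared norm at most $C\|\phi\|^2T_\perp$.

The density $|\psi|^2\phi_0^2$ has no odd part. Integrating over $k_z$, its contribution to the first term of $Z$ is at most
\[
\tfrac12\int_{k_y}|k_y|\,\big|\widehat{|\psi|^2}\big|^2\le\|\psi\|_\infty^2\|\psi\|\|\psi'\|\le\|\psi\|^2\|\psi'\|^2 .
\]
This proves Eq.~\eqref{Zbound}.

For $\|\phi\|=1$, the same splitting gives $\|\phi\|_4^4\le(1+\epsilon)\|\psi\|_4^4/\sqrt{2\pi}+C_\epsilon T_\perp$. A normalized 1D soliton with coupling $g_1$ has binding energy $g_1^2/24$. Together with the lower bound in Eq.~\eqref{bbounds}, this yields $b\simeq\rho^2/48\pi$.

To prove Eq.~\eqref{townes}, fix $a$ and $\alpha$ and split $\Psi=\psi(x,y)\phi_0+\Psi_1$. Sobolev's inequality gives $\|\Psi_1\|_4^4\le CT^2$, and the line density is at most $\sqrt{2MT}$. Equations \eqref{Pupper} and \eqref{Zbound} then give
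\[
P\le\frac{2(1+\epsilon)MT}{M_T}+C_\epsilon T^2+C\kappa M^{1/2}T^{3/2}
\le(T+\omega M)^2\left[\frac{1+\epsilon}{2\omega M_T}+C_\epsilon+\frac{C\kappa}{\sqrt\omega}\right].
\]
Hence $\liminf d/\omega\ge M_T$. For the reverse inequality, use $\phi_0$ times a Townes profile, dilated so that $T=\omega M$. As $k_x,k_y\to0$ we have $K\to1$, so dominated convergence gives $P\simeq2MT/M_T$.

\section{Upper bound on the action}
\label{appup}

In the proof of Theorem 2 we may assume $\omega\to\omega_0$, by passing to subsequences. Suppose first that $\omega_0>0$.

Take $\Psi=u(x/L,y,z)$, where $u(X,y,z)$ is real, smooth, compactly supported and even in $X$. Let $\rho_u(X)$ be its line density. The last term of Eq.~\eqref{kernel} vanishes by symmetry and the $\kappa$ term is nonnegative, so $P\ge\|\Psi\|_4^4-B^2\|{\bf J}\|^2$. Separating the region $|{\bf k}_\perp|<1$, we find
\[
B^2\|{\bf J}\|^2=\frac{B^2}{L}\int_{q,{\bf k}_\perp}\frac{q^2|\widehat{u^2}|^2}{q^2/L^2+k_\perp^2}
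=\frac{B^2}{L}\left[\frac{\ln L}{2\pi}\int\rho_u'^2+O(1)\right]\simeq L\int\rho_u'^2 .
\]
The kinetic energy along $x$ is $O(1/L)$. Hence
\begin{equation}
\limsup\frac dL\le\frac{\left[\int(T_\perp[u]+\omega_0\rho_u)\,dX\right]^2}{2\left[\int u^4-\int\rho_u'^2\right]}
\label{quot}
\end{equation}
whenever the denominator is positive.

Let $\varrho=\varrho_{\omega_0}$, and choose $u=\sqrt{\varrho(X)}\,\phi_X$, where $\phi_X\ge0$ nearly attains the first supremum in Eq.~\eqref{bdef} at $\rho=\varrho(X)$. Where $b$ is differentiable, maximizing sequences obey $\|\phi\|_4^4\to2b'$ and $T_\perp\to\rho b'-b$. An integration by parts gives
\[
\int\varrho^2b'(\varrho)\,dX=\tfrac32D-\Delta_0,\qquad \Delta_0=2\sqrt{2\rho_{\omega_0}^3[\omega_0-b(\rho_{\omega_0})]} .
\]
Also $\int\varrho(\omega_0-b)\,dX=D/2$. The upper and lower brackets in Eq.~\eqref{quot} thus approach $2D-\Delta_0$ and $2D-2\Delta_0$.

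For $\omega_0\le1/2$ we have $\Delta_0=0$. For $\omega_0>1/2$, insert at $X=0$ a short segment with line density $\rho_T$ and a very narrow Townes section. On this segment $T_\perp[u]\simeq\frac12\int u^4\,dy\,dz$, so its length can be chosen to add $\Delta_0$ and $2\Delta_0$ to the two brackets. In both cases the quotient approaches $D(\omega_0)$.

These values can be approached with admissible $u$. First take $\phi_X$ smooth and compactly supported in $(y,z)$, and piecewise constant in $X$. The integrals converge because $b'$ and $\rho b'-b$ are monotone. Next join the pieces by normalized interpolation over much shorter intervals. This has vanishing cost, since Eq.~\eqref{quot} does not contain $\partial_X\phi_X$. Finally, smooth $\sqrt\varrho$ in $H^1$.

If $\omega_0=0$, put $\ell=\omega^{-1/2}$ and $\Lambda=L/\sqrt\ell$, and take $\Psi=\ell^{-1}u(x/\ell\Lambda,y/\ell)\,\phi_0(z)$. Bounding the Gaussian in $k_z$ by one gives
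\[
\ell^2B^2\|{\bf J}\|^2\le\frac{A^2}{\Lambda}\int_{q,k_y}\frac{q^2|\widehat{u^2}|^2}{2\sqrt{q^2/\Lambda^2+k_y^2}}\simeq\Lambda\int\rho_u'^2 .
\]
The same construction now bounds $\ell^2d/\Lambda$, with 1D sections, $b(\rho)=\rho^2/48\pi$, and $\omega_0$ replaced by $1$. In all cases $d\le[1+o(1)]\,LD(\omega)$.

\section{Lower bound on the action}
\label{applow}

The proof uses three standard devices: localization of the kinetic energy \cite{cfks}, integration over circles as for a vortex \cite{bbh}, and the Modica-Mortola inequality \cite{modica}. We fix $\theta\in(1/2,1)$. In this appendix, constants may depend on $\theta$ and on the bound for $\omega$, and $o(1)$ refers to the limit \eqref{regime}.

\subsection{Rescaling and localization}

Measure all lengths in units of $\ell=\omega^{-1/2}$, keeping the norm fixed. Put $\Lambda=A\sqrt{\ln A/2\pi}=L/\sqrt\ell$ and $p=\ell\rho_\omega$. By Eq.~\eqref{bbounds}, $p$ is bounded above and below. For a section $f$ of norm $\mu=\|f\|^2$, define
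\[
\tau[f]=\mu+\tfrac12\int\big[|\nabla f|^2+(\ell^4z^2-\ell^2)|f|^2\big]\ge\mu,\qquad V[f]=\frac{\|f\|_4^4}{2\ell}.
\]
Let $Q=\frac12\|\partial_x\Psi\|^2+\int\tau\,dx$, which equals $\ell^2(T+\omega M)$, and let $W=A^2\|{\bf J}\|^2$. Equation \eqref{Pupper} becomes
\begin{equation}
\ell^2S\ge Q-\int V\,dx-C\kappa\sqrt\omega\int Z\,dx+\frac\theta2W .
\label{start}
\end{equation}

Let $g(\mu)=[1-\ell^2b(\mu/\theta\ell)]_+$. This function is nonincreasing, lies in $[0,1]$, and vanishes for $\mu>\theta p$. Equations \eqref{bdef} and \eqref{Zbound} give
\begin{equation}
V[f]\le\theta\tau[f]-\theta\mu g(\mu),\qquad Z[f]\le C\tau[f],\qquad\text{if }\mu\le\theta p .
\label{cell}
\end{equation}

Put $\gamma=\theta^{-1/4}$. Choose a smooth radial cutoff $0\le\chi\le1$, supported in a disk of radius $R$, with $\|\chi\|^2+\|\nabla\chi\|^2\le\gamma\|\chi\|_4^4$. A sufficiently wide plateau has this property. For $0<h\le1$ and $v\in\mathbb R^2$, let $\chi_{v,h}=\chi((\cdot-v)/h)$ and $d_hv=d^2v/(h^2\|\chi\|_4^4)$. Then
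\begin{equation}
\begin{gathered}
V[f]=\int V[\chi_{v,h}f]\,d_hv,\qquad Z[f]\le4\int Z[\chi_{v,h}f]\,d_hv,\\
\int\tau[\chi_{v,h}f]\,d_hv\le\gamma\big\{\tau[f]+(h^{-2}-1)\mu\big\}.
\end{gathered}
\label{loc}
\end{equation}
The relations for $V$ and $\tau$ follow by direct integration over $v$.

In the first term of $Z$, the integration over $v$ replaces $k_y^2/k^2$ by the mean of $(k_y+q_y)^2/|{\bf k}+{\bf q}|^2$ over a radial distribution of ${\bf q}$. At fixed $|{\bf q}|$, this mean is at least
\[
\frac{k_y^2+q^2/2}{2k^2+2q^2}\ge\frac{k_y^2}{4k^2}.
\]
For the second term, write $2\|\nu_o\|^2=\|\nu\|^2-\int\nu(y,z)\nu(y,-z)$. The integration over $v$ preserves the first part. It multiplies the nonnegative integrand of the second by a factor at most one. This proves Eq.~\eqref{loc}.

\subsection{Control of the local line density}

Put $s=A/\ln A$. Let $\rho_*$ be the largest norm per unit length found in any cylinder of radius $R$ and length $s$ parallel to the $x$ axis. We consider smooth, compactly supported $\Psi$ with
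\begin{equation}
Q\le C\Lambda,\qquad W\le C\Lambda,\qquad \rho_*\le\theta^2p .
\label{apriori}
\end{equation}
In particular, $s\|{\bf J}\|^2\le C/\sqrt{\ln A}\to0$.

For a weight $\zeta(y,z)$, define the local line density and the associated flux by
\[
\rho_\zeta(x)=\int\zeta n\,dy\,dz,\qquad F_\zeta(x)=\int\zeta\,(n-J_x)\,dy\,dz .
\]
Since $\partial_x(n-J_x)=\nabla_\perp\cdot{\bf J}_\perp$, we have
\begin{equation}
\|F_\zeta-\rho_\zeta\|\le\|\zeta\|\|{\bf J}\|,\qquad \|F_\zeta'\|\le\|\nabla\zeta\|\|{\bf J}\| .
\label{flux}
\end{equation}
For $\zeta=\chi_{v,h}^2$, $\|\zeta\|\le Ch$ and $\|\nabla\zeta\|\le C$. Comparing $F_\zeta$ with its mean over an interval of length $s$ gives, uniformly in $x$, $v$ and $h$,
\begin{equation}
F_\zeta(x)\le\theta^2p+o(1).
\label{Fsup}
\end{equation}

\emph{Small cells.} Take $h=1/\ln A$, and an interval in $x$ of length $1/(A\ln A)$. Since $\|(\sqrt{\rho_\zeta})'\|^2\le2Q$, the function $\sqrt{\rho_\zeta}$ varies by at most $C(\ln A)^{-1/4}$ on this interval. By Eq.~\eqref{flux}, the mean of $|\rho_\zeta-F_\zeta|$ there obeys the same bound. Hence $\rho_\zeta\le\theta^2p+o(1)<\theta p$ everywhere, and Eq.~\eqref{cell} applies to every small cell.

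\emph{Large cells.} Let $f_v=\chi_{v,1}\Psi(x,\cdot)$ and $\mu_v=\|f_v\|^2$. Call the cell $(x,v)$ overfilled if $\mu_v>\theta p$. For such a cell, Eq.~\eqref{Fsup} with $\zeta=\chi_{v,1}^2$ gives
\[
\mu_v\le C(\mu_v-F_\zeta)^2\le C\int\chi_{v,1}^2J_x^2\,dy\,dz .
\]
The integral of $\mu_v$ over all overfilled cells is therefore at most $CW/A^2$.

Divide each overfilled cell into small cells. Equations \eqref{cell} and \eqref{loc} give
\[
V[f_v]\le\theta\gamma\big(\tau[f_v]+\mu_v\ln^2\!A\big),\qquad Z[f_v]\le C\big(\tau[f_v]+\mu_v\ln^2\!A\big).
\]
To the other large cells we apply Eq.~\eqref{cell} directly. Integrating over $v$ and $x$, and using $\theta\gamma^2=\sqrt\theta$, we obtain
\[
\int V\,dx\le\sqrt\theta\,Q-\theta\int G\,dx+o(1)W,\qquad \int Z\,dx\le CQ+o(1)W,
\]
where $G(x)=\int\mu_vg(\mu_v)\,d_1v\ge0$. Because $\kappa\sqrt\omega\to0$, Eq.~\eqref{start} eventually gives
\begin{equation}
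\ell^2S\ge cQ+\theta^2\left(\frac W2+\int G\,dx\right)
\label{coerc}
\end{equation}
for every state obeying Eq.~\eqref{apriori}.

\subsection{Choice of amplitude}

Approximate a ground state in $\Sigma$ by a smooth, compactly supported $\Phi$ with $T+\omega M=P$. We choose it so close that $S[\Phi]\simeq d$ and the squared $L^2$ error is $o(M)$. By App.~\ref{appup}, $\ell^2S[\Phi]\le C_1\Lambda$ for some constant $C_1$. For $\Psi=\sqrt\xi\,\Phi$ with $0\le\xi\le2$,
\begin{equation}
S[\Psi]=(2\xi-\xi^2)\,S[\Phi]\le S[\Phi],\qquad Q[\Psi]\le4C_1\Lambda .
\label{ray}
\end{equation}

Increase $\xi$ from zero, and stop when first $\xi=2$, or $W=16C_1\Lambda$, or $\rho_*=\theta^2p$. Equation \eqref{coerc} holds at this point. It excludes $\xi=2$, where $S=0$. It also excludes $W=16C_1\Lambda$, which would give $\ell^2S\ge2C_1\Lambda$. So we stop at a state with $\rho_*=\theta^2p$.

\subsection{Integration over circles}

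Use the axis of a cylinder that attains $\rho_*$ as the center of polar coordinates. Let $\rho_r$ and $F_r$ denote $\rho_\zeta$ and $F_\zeta$ when $\zeta$ is the indicator of the disk of radius $r$. We take $2R\le r\le s$, and write $\langle\cdot\rangle$ for the normalized average over this range with weight $dr/r$.

The mean of $\rho_r$ along the cylinder is at least $\theta^2p$. By Eq.~\eqref{flux}, the mean of $|F_r-\rho_r|$ there is at most $\sqrt{\pi s}\,\|{\bf J}\|=o(1)$. Thus $F_r$ reaches $\theta^2p-o(1)$, and it vanishes as $x\to\pm\infty$.

By Gauss's theorem, $F_r'$ is the flux of ${\bf J}_\perp$ through the circle of radius $r$. Hence $F_r'^2\le2\pi r\oint|{\bf J}|^2$. Integrating over $r$ and $x$, and using $\ln(s/2R)\simeq\ln A$, gives
\begin{equation}
W\ge[1-o(1)]\,\Lambda^2\left\langle\int F_r'^2\,dx\right\rangle .
\label{Wlow}
\end{equation}

Every large cell contained in the disk has $\mu_v\le\rho_r$. Since $g$ is nonincreasing,
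\[
G\ge\rho_{r-2R}\,g(\rho_r)\ge\rho_rg(\rho_r)-(\rho_r-\rho_{r-2R}).
\]
The last term contributes $\langle\int(\rho_r-\rho_{r-2R})\,dx\rangle\le M/\ln(s/2R)=o(\Lambda)$.

Define $\varphi(u)=[ug(u)-(1-\theta)]_+$ on $[0,\theta^2p]$, and $\varphi=0$ elsewhere. On $[0,\theta p]$, the function $ug(u)$ is concave and lies between $0$ and $u$. It is therefore uniformly Lipschitz on $[0,\theta^{3/2}p]$. Treating small and large $|F-\rho|$ separately, we get
\[
\varphi(F)\le\rho g(\rho)+C(F-\rho)^2\qquad\text{for all real $F$ and all $\rho\ge0$}.
\]
The resulting error is controlled by $\|F_r-\rho_r\|^2\le\pi s^2\|{\bf J}\|^2=o(\Lambda)$.

Inserting these estimates and Eq.~\eqref{Wlow} into Eq.~\eqref{coerc} yields
\begin{equation}
\ell^2S[\Psi]\ge\theta^2\left\langle\int\Big[\frac{\Lambda^2}{2}F_r'^2+\varphi(F_r)\Big]dx\right\rangle-o(\Lambda)
\ge2\theta^2\Lambda\int_0^{\theta^2p}\!\sqrt{2\varphi(u)}\,du-o(\Lambda).
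\label{final}
\end{equation}
The last step uses $\frac12\Lambda^2F'^2+\varphi\ge\Lambda\sqrt{2\varphi}\,|F'|$ on both sides of the maximum of $F_r$.

As $\theta\to1$, the coefficient of $\Lambda$ approaches $\ell^{5/2}D(\omega)$, uniformly for bounded $\omega$. Since $\Lambda\sqrt\ell=L$, Eq.~\eqref{ray} gives $d\ge[1-o(1)]\,LD(\omega)$. Together with App.~\ref{appup}, this proves $d\simeq LD$.

\section{Norm and profile of the ground states}
\label{appprofile}

The relation $d\simeq LD$ also holds at $(1+\epsilon)\omega$ for fixed $\epsilon$, with the same $L$ to leading order. Equation \eqref{slope} then gives
\[
\epsilon\omega M/L\ge D\big((1+\epsilon)\omega\big)-[1+\epsilon^2+o(1)]\,D(\omega).
\]
The function $m(\omega)/\omega^{1/4}$ is continuous and positive, including at $\omega=0$. Using both signs of $\epsilon$ and letting $\epsilon\to0$, we obtain $M\simeq Lm(\omega)$.

For the profile, let $\theta\to1$ slowly enough that all errors in App.~\ref{applow} still vanish and $R=A^{o(1)}$. The upper and lower bounds then agree, so $\xi\to1$ in Eq.~\eqref{ray}. The second inequality in Eq.~\eqref{final} holds for each $r$ separately. It must therefore be an asymptotic equality outside a set of radii of vanishing weight. We can thus choose such a radius with $r=A^{o(1)}$, and translate in $x$ so that $F_r(0)=p-o(1)$.

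Along a subsequence, $F_r(\Lambda X)$ converges locally uniformly to a function $F$. By Eq.~\eqref{flux}, $\rho_r(\Lambda X)$ has the same limit in $L^2_{\rm loc}$. Hence $F\ge0$ and $\int F\le\lim M/\Lambda$.

Let $\bar p=\lim p$. Let $w(u)$ be the limit of $u[1-\ell^2b(u/\ell)]$ on $[0,\bar p)$, extended by zero. Lower semicontinuity gives
\[
\int\left[\tfrac12F'^2+w(F)\right]dX\le2\int_0^{\bar p}\sqrt{2w(u)}\,du .
\]
Since $F(0)=\bar p$ and $F$ vanishes at infinity, the reverse inequality also holds. Equality requires that $F$ be monotone on each side of the origin, with $|F'|=\sqrt{2w(F)}$.

Thus $F$ is the limit of the rescaled profiles $\varrho_\omega$, possibly with a plateau inserted at the top. The profile without a plateau already has integral $\lim M/\Lambda$, because $M\simeq Lm$. So there is no plateau, and the tube of radius $r$ carries all but $o(M)$ of the norm. Local convergence and convergence of the total norm then give convergence of the line density in $L^1$. This completes the proof of Theorem 2.

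\end{document}
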